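\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\br}{\mathbf r}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mq}{\mathfrak q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Generators of the Ext algebra of a Brauer graph algebra]
{Minimal generators and finiteness properties of the Ext algebra of a Brauer graph algebra}
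\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 16E05, 16E30, 16E40}
\keywords{Brauer graph algebra, Ext algebra, Green walk, finite generation, Hochschild cohomology.}

\begin{abstract}
We find a minimal generating set for the Ext algebra of every quantized Brauer graph algebra, over any field. The generators are read off from the Green walks. Their degrees are at most twice the number of edges, and this bound is best possible. We also prove that the Ext algebra is always noetherian, and that the condition (Fg) on Hochschild cohomology holds exactly when the products of the quantizing parameters along the cycles of the graph are roots of unity.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the Ext algebra $E(A)=\Ext^*_A(A/\br,A/\br)$ of a Brauer graph algebra $A$ with Jacobson radical $\br$. We give a basis of $E(A)$, decide which products of basis elements are nonzero, and obtain a minimal generating set. We then determine when $E(A)$ is finitely generated over Hochschild cohomology. No restriction is placed on the graph, the multiplicities, the quantizing function or the field.

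Antipov and Generalov \cite{AG} proved that $E(A)$ is finitely generated when $A$ is symmetric. Green, Schroll, Snashall and Taillefer \cite[Theorem 9.4]{GSST} showed that it is generated in degrees $0$, $1$ and $2$ if and only if either all edges or no edges of the Brauer graph are truncated. They take the quantizing function to be trivial, or else assume that $A$ is length graded and impose a condition on the field or the valencies. When both kinds of edge occur they exhibit some generators of higher degree, but they give neither a generating set nor an upper bound for its degrees. In finite representation type, Brown \cite{Br} studied Ext algebras of biserial algebras through Auslander--Reiten theory, and Dudas \cite{Du} found a presentation of $E(A)$ for a line with no exceptional vertex.

Our answer uses a rational number $\lambda(h)$ attached to each directed edge $h$, which measures the sizes of the two sides of $h$ in a tree covering the Brauer graph. Let $\vp$ be the permutation of the directed edges whose orbits are the Green walks. The main result, Theorem~\ref{thm:gens}, states that the minimal generators of positive degree are of two kinds. There is a generator of degree $n$ whenever
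\[
\lambda(h)\le\lambda(\vp^nh)\quad\text{and}\quad
\lambda(\vp^lh)\notin[\lambda(h),\lambda(\vp^nh)]\ \text{ for }0<l<n,
\]
with an explicit identification of some of these in pairs. There is also a generator of degree $2$ for each edge such that multiplicity times valency is at least $3$ at both endpoints. This yields a formula for the largest degree of a generator, and the optimal bound of twice the number of edges (Corollary~\ref{cor:degree}). The criterion of \cite{GSST} follows with no hypothesis on the quantizing function or the field. Moreover $E(A)$ is always noetherian (Theorem~\ref{thm:noeth}). Our multiplication rule determines the structure constants of $E(A)$ only up to nonzero scalars, which is all that these results need.

A stronger form of finite generation is the condition (Fg) of \cite{EHSST}, on which the theory of support varieties rests. It is known for particular Brauer graph algebras; see \cite{ES,ST}. Erdmann \cite{E} showed that it can fail when the graph is not a tree, by constructing nonperiodic modules with bounded syzygies. She asked whether (Fg) always holds for trees, and whether such modules are the only obstruction. She has since proposed a recursive approach to (Fg) for a larger class of tame symmetric algebras \cite{E2}. Theorem~\ref{thm:Fg} gives a necessary and sufficient condition for (Fg), and answers both questions positively for Brauer graph algebras. In particular (Fg) holds for every symmetric special biserial algebra over an algebraically closed field.

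As in \cite{GSST}, we use coverings, but we go all the way to a tree, which is usually infinite. Its finite subtrees are handled with Rickard's theorem \cite{Ri} and a description of modules by chords, which goes back to Riedtmann \cite{Rd}. For (Fg) we write $A$ as the quotient of a ribbon graph order (compare \cite{Gn}) by one element, and use the degree two operator familiar from complete intersections \cite{Ei}. The main step is to lift a second Hochschild class from the order to $A$.

\section{Background and notation}\label{sec:not}

Throughout, $K$ is a field, modules are right modules, and paths are composed from left to right. Let $\Gamma$ be a Brauer graph: a finite connected graph with nonempty edge set $\Gamma_1$, a cyclic ordering at each vertex, and a multiplicity function $\mm$. Loops and multiple edges are allowed.

Let $H$ be the set of directed edges of $\Gamma$; every edge, including a loop, gives two elements of $H$. For $h\in H$ we write $[h]$ for the underlying edge, $\bar h$ for the reverse, and $v(h)$ for the head. The cyclic orderings define a permutation $\sigma$ of $H$ whose orbits are the fibres of $v$. Put
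\[
\vp h=\overline{\sigma h},\qquad d(h)=\mm(v(h))\val(v(h)).
\]
Then $\vp h$ starts where $h$ ends. The orbits of $\vp$ are the \emph{Green walks} \cite{Gr,Ro}. The edge $[h]$ is \emph{truncated} at $v(h)$ if $d(h)=1$.

Let $Q$ be the quiver with vertex set $\Gamma_1$ and an arrow $a_h\colon[h]\to[\sigma h]$ for every $h\in H$. The two arrows which can follow $a_h$ are $a_{\sigma h}$ and $a_{\vp h}$. Put $C_h=a_ha_{\sigma h}\cdots a_{\sigma^{d(h)-1}h}$. For a function $\eps\colon H\to K^\times$ define
\[
\Lambda=KQ/(a_ha_{\vp h}\mid h\in H),\qquad
A=\Lambda/(\eps_hC_h+\eps_{\bar h}C_{\bar h}\mid h\in H).
\]
These algebras $A$ are the quantized Brauer graph algebras. Indeed, given a quantizing function $\mq$ as in \cite{GSST}, choose a direction $h$ on each nontruncated edge $s$ and set $\eps_h=\mq_{s,v(h)}$ and $\eps_{\bar h}=-\mq_{s,v(\bar h)}$. If $d(h)=1$, then the relation at $[h]$ expresses $a_h$ as a multiple of $C_{\bar h}$, and eliminating such arrows recovers the presentation in \cite{GSST}.

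The algebra $A$ is selfinjective. We write $e_s$, $S_s$ and $P_s$ for the idempotent, the simple module and the indecomposable projective module of an edge $s$. Note that $\dim P_{[h]}=d(h)+d(\bar h)$.

\begin{defn}
The \emph{holonomy} of a closed walk $h_1,\dots,h_n$ in $\Gamma$ is $\prod_i\eps_{h_i}/\eps_{\bar h_i}$. This defines a homomorphism $\pi_1(\Gamma)\to K^\times$, whose image we denote by $\Theta$.
\end{defn}

Thus $\Theta=1$ if $\Gamma$ is a tree, and $\Theta\subseteq\{\pm1\}$ if $\mq\equiv1$.

There is a planar tree $T$, and a map $\pi$ from its directed edges onto $H$, such that $\pi$ commutes with $\sigma$ and with reversal, and $v(h)$ has valency $d(\pi h)$ for every directed edge $h$ of $T$. One constructs it by starting with one edge and attaching, at each new vertex, the edges prescribed by these conditions. This involves no choices, so the group $G$ of automorphisms of the planar tree which commute with $\pi$ is simply transitive on each fibre of $\pi$. In particular $G$ acts freely on the edges of $T$. The tree $T$ is finite precisely when $\Gamma$ is a Brauer tree, that is, a tree with at most one vertex of multiplicity greater than $1$.

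Define $A_T$ by the same formulas as $A$, with all multiplicities equal to $1$ and with scalars $\eps\circ\pi$. Then $A_T\to A$ is a Galois covering with group $G$; compare \cite{GSS}. For a finite tree, rescaling one arrow at each vertex, working outwards, shows that the choice of scalars is immaterial.

\begin{defn}
The \emph{branch} of a directed edge $h$ of $T$ is the component containing $v(h)$ of the graph obtained by deleting $[h]$. Let $w(h)\in\{1,2,\dots,\infty\}$ be its number of vertices, and put
\[
\lambda(h)=\frac1{w(h)}-\frac1{w(\bar h)},\qquad\text{where }\frac1\infty=0.
\]
We say that $[h]$ \emph{has a finite side} if $w(h)$ or $w(\bar h)$ is finite. These notions are $G$-invariant, so we use them on $\Gamma$ as well.
\end{defn}

If $T$ is infinite, then a finite branch is disjoint from its other translates under $G$. Hence $w$ is visible on $\Gamma$: it is finite at $h$ exactly when $[h]$ is a bridge and the component on the side of $v(h)$ is a tree with all multiplicities $1$, and it then counts the vertices of that tree.

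If $w(h)<\infty$, then the Green walk in $T$ starting at $h$ runs twice over each edge of the branch and leaves it through $\vp^{2w(h)-1}h=\bar h$. If $w(h)=\infty$, it never leaves the branch. So every Green walk in an infinite tree is infinite.

\begin{defn}
Let $s=[h]$ and $r$ be edges of $T$, and let $N\ge0$. The triple $(s,N,r)$ is \emph{admissible} if $r$ occupies an odd-numbered position on the geodesic from $v(\vp^Nh)$ to $v(\vp^N\bar h)$. An admissible triple with $N\ge1$ is \emph{decomposable} if $(s,M,t)$ and $(t,N-M,r)$ are admissible for some edge $t$ and some $0<M<N$, and is \emph{indecomposable} otherwise.
\end{defn}

The geodesic has odd length, so the choice of direction on $s$ does not matter.

\section{The Ext algebra of a finite tree}\label{sec:finite}

In this section $T$ is any finite planar tree with $\nu\ge1$ edges. It has one Green walk $(h_i)_{i\in\mathbb Z}$, where $h_{i+1}=\vp h_i$, of period $2\nu$. Put
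\[
w_i=w(h_i),\qquad \bar w_i=w(\bar h_i)=\nu+1-w_i,\qquad \hat\imath=i+2w_i-1 .
\]
Thus $\hat\imath$ is the first index after $i$ at which $\bar h_i$ occurs, and applying this operation twice gives $i+2\nu$.

\begin{prop}\label{prop:finite}
The space $\Ext^N_{A_T}(S_s,S_r)$ has dimension $1$ if $(s,N,r)$ is admissible, and is zero otherwise. If $(s,M,t)$, $(t,N-M,r)$ and $(s,N,r)$ are all admissible, then the Yoneda product of nonzero elements of the first two spaces is nonzero.
\end{prop}

\begin{proof}
The assertions are unaffected by extending $K$, so we take $K$ algebraically closed. Let $\cN$ be the Nakayama algebra given by an oriented cycle with $\nu$ vertices, modulo the paths of length $\nu+1$. By \cite[Theorem 4.2 and Corollary 2.2]{Ri}, Brauer tree algebras with the same number of edges and the same multiplicity have triangle equivalent stable module categories. So there is a stable equivalence $\Phi$ from $A_T$ to $\cN$ which commutes with $\Omega$.

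We first describe the stable category of $\cN$. For integers $x<x'<x+2\nu$ with $x'-x$ odd, define modules $\langle x,x'\rangle$ as follows: $\langle2u,2v+1\rangle$ is uniserial with composition factors $u,u+1,\dots,v$ (modulo $\nu$) from the top, and $\langle x,x'\rangle=\langle x',x+2\nu\rangle$. These are the nonprojective indecomposable modules. Each is determined by its \emph{endpoints} $\{x,x'\}$ modulo $2\nu$, and
\[
\Omega\langle x,x'\rangle=\langle x+1,x'+1\rangle.
\]
No composition factor is repeated, so the Hom spaces between them have dimension at most $1$. There is a nonzero map $\langle2u,2v+1\rangle\to\langle2u_1,2v_1+1\rangle$ exactly when $u_1\le u\le v_1\le v$, after shifting $u_1$ and $v_1$ by a multiple of $\nu$. It factors through the projective cover of its target exactly when $v\ge u_1+\nu$. Hence $\sHom(\langle x,x'\rangle,Y)\ne0$ if and only if $Y=\langle y,y'\rangle$ with
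\begin{equation}\label{eq:hom}
y\equiv x\pmod2,\qquad y\le x<y'\le x'<y+2\nu .
\end{equation}
Given $x$ and $Y$, there is at most one such $y$.

Consider stably nonzero maps $X=\langle x,x'\rangle\to\langle z,z'\rangle\to\langle y,y'\rangle=Y$, each written as in \eqref{eq:hom}; we may take $x$ even. Then
\begin{equation}\label{eq:comp}
y\le z\le x<z'<y+2\nu .
\end{equation}
So if $\sHom(X,Y)\neq0$, then \eqref{eq:hom} holds for $X$ and $Y$ with this same $y$. In particular $x<y'$, so the composite is nonzero on the generator of $X$. It therefore spans $\Hom(X,Y)$ and is stably nonzero. Yoneda products are composites in the stable category, so the second assertion follows from the first.

Next we find the images of the simple modules. Put $V_h=P_{[h]}/a_hA_T$. This module has top $S_{[h]}$, and $\Omega V_h=a_hA_T\cong V_{\vp h}$. Number the walk so that $v(\bar h_0)$ is a leaf. Then $S=V_{h_0}$ is simple. If $\nu\ge2$, then $[h_2]\ne[h_0]$, so $\Ext^2(S,S)=0$. On the other hand, \eqref{eq:hom} gives $\sHom(\Omega^2X,X)\ne0$ whenever $3\le x'-x\le2\nu-3$. Therefore $\Phi S=\langle x-1,x\rangle$ for some $x$, and this is also clear if $\nu=1$. Composing $\Phi$ with a power of $\Omega$, we may assume that $\Phi V_{h_i}=\langle i-1,i\rangle$ for all $i$.

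By \eqref{eq:hom}, $\sHom(\langle i-1,i\rangle,Y)\neq0$ exactly when $i$ is an endpoint of $Y$. Also $\sHom(V_{h_i},S_r)\ne0$ exactly when $r=[h_i]$. Hence $\Phi S_{[h_i]}=\langle i,\hat\imath\rangle$. It follows that $\Ext^N(S_{[h_i]},S_r)$ is nonzero, and then of dimension $1$, if and only if there is $j$ with $r=[h_j]$ and
\begin{equation}\label{eq:ext}
j\equiv i+N\pmod 2,\qquad j\le i+N<\hat\jmath\le\hat\imath+N<j+2\nu .
\end{equation}

Finally, $v(h_l)$ lies in the branch of $h_j$ for $j\le l<\hat\jmath$, and outside it for $\hat\jmath\le l<j+2\nu$. The distance from $v(h_l)$ to $v(h_j)$ is congruent to $l-j$ modulo $2$. So \eqref{eq:ext} can be satisfied exactly when $r$ separates $v(h_{i+N})$ from $v(h_{\hat\imath+N})$, and the endpoint of $r$ nearer to $v(h_{i+N})$ is at even distance from it. This says that $([h_i],N,r)$ is admissible.
\end{proof}

It is convenient to rewrite \eqref{eq:ext}. Define $k$ and $k'$ by $i+N=j+2k$ and $\hat\imath+N=\hat\jmath+2k'$, so that
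\[
k'=k+w_i-w_j .
\]
Then \eqref{eq:ext} says that $k$ and $k'$ are nonnegative integers which satisfy either of the two equivalent conditions
\begin{equation}\label{eq:bounds}
(k<\bar w_i\ \text{ and }\ k'<w_i),\qquad\qquad(k<w_j\ \text{ and }\ k'<\bar w_j).
\end{equation}
We call $(k,k')$ the \emph{exponents} of the triple relative to $h_i$. Replacing $(i,j)$ by $(\hat\imath,\hat\jmath)$ interchanges $k$ and $k'$.

Suppose that the three triples in Proposition~\ref{prop:finite} are admissible, and that the first two have indices $(i,l)$ and $(l,j)$. By the remark following \eqref{eq:comp}, the third has indices $(i,j)$. Thus \emph{exponents add under nonzero products}.

\begin{prop}\label{prop:param}
\begin{enumerate}[\bf (1)]
\item The admissible triples are the triples
\[
\tau(h,n,k)=([h],\,n+2k,\,[\vp^nh])
\]
with $n,k\ge0$, $w(h)\ge w(\vp^nh)$ and $k<\min\{w(\bar h),w(\vp^nh)\}$. The only coincidences are $\tau(h,n,k)=\tau(\bar h,n,k)$ when $w(h)=w(\vp^nh)$.
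\item The indecomposable ones are the $\tau(h,n,0)$ with $n\ge1$ for which no $0<l<n$ satisfies $w(h)\ge w(\vp^lh)\ge w(\vp^nh)$, and the $\tau(h,0,1)$ for which both endpoints of $[h]$ have valency at least $3$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf (1)} Given an admissible triple, direct its first edge so that $k\le k'$, that is, $w_i\ge w_j$. Both directions are possible exactly when $w_i=w_j$, and then $\hat\jmath-\hat\imath=j-i$.

We claim that $j\ge i$. Otherwise \eqref{eq:ext} gives $j<i<\hat\jmath$ and $\hat\imath<j+2\nu$. The edge $[h_i]$ then lies in the branch of $h_j$, so both of its directions occur between $j$ and $\hat\jmath$. This forces $\hat\imath<\hat\jmath$, and so $w_i<w_j$, a contradiction. Now put $n=j-i$ and use \eqref{eq:bounds}.

{\bf (2)} Keep this notation. Since exponents add, a decomposition gives integers $l$ and $k_1$ with
\begin{equation}\label{eq:dec}
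0\le k_1\le k,\qquad0\le k_1+w_i-w_l\le k',\qquad0<M=l-i+2k_1<N .
\end{equation}
Conversely, such integers give a decomposition through $[h_l]$. Indeed, both factors have nonnegative exponents, at most $k$ and $k'$ respectively. So the first factor inherits the first condition in \eqref{eq:bounds}, and the second factor inherits the second.

If $k=0$, then \eqref{eq:dec} says that $i<l<j$ and $w_i\ge w_l\ge w_j$, as required. If $k\ge1$ and $N>2$, then $l=i$ and $k_1=1$ satisfy \eqref{eq:dec}.

There remains the case $n=0$, $k=k'=1$, in which neither endpoint of $[h_i]$ is a leaf. Here $M=1$, and \eqref{eq:dec} has a solution exactly when $w_i-w_{i+1}$ or $w_{i-1}-w_i$ lies in $\{0,1\}$. The first difference is positive, and equals $1$ exactly when $v(h_i)$ has valency $2$. The same holds for the second difference and $v(\bar h_i)$.
\end{proof}

\section{Coverings and a basis of the Ext algebra}\label{sec:cover}

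We return to an arbitrary Brauer graph $\Gamma$ and its tree $T$. The next lemma lets us apply Section~\ref{sec:finite} even when $T$ is infinite.

\begin{lemma}\label{lem:approx}
Fix an edge $s$ of $T$ and $N\ge1$. Let $T'$ be a finite subtree containing a sufficiently large ball around $s$, and let $w'$ be its weight function. The following hold for all directed edges $h$ within distance $N$ of $s$, and for $0\le n,k\le N$.
\begin{enumerate}[\bf (1)]
\item The Ext groups of degree at most $N$ from $S_{[h]}$ to simple modules are the same over $A_T$ and over $A_{T'}$, compatibly with products. The admissible triples $([h],n,r)$ are the same in both trees.
\item We have $w'(h)\ge w'(\vp^nh)$ if and only if $\lambda(h)\le\lambda(\vp^nh)$. Moreover $w'(h)=w'(\vp^nh)$ if and only if either $n=0$, or $\lambda(h)=\lambda(\vp^nh)$ and $[h]$ has a finite side in $T$.
\item We have $k<w'(h)$ if and only if $k<w(h)$.
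\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is finite, then $T'=T$ and $\lambda$ is a strictly decreasing function of $w$, so the lemma holds. Suppose that $T$ is infinite.

Let $e$ be the sum of the idempotents of the edges of $T'$. Then $eA_Te=A_{T'}$. The composition factors of $P_t$ belong to edges meeting $t$. So the first $N+2$ terms of the minimal projective resolution of $S_{[h]}$ involve only edges at distance at most $2N+1$ from $s$. The exact functor $U\mapsto Ue$ takes these terms to the beginning of a projective resolution over $A_{T'}$, which gives the assertion on Ext groups. The Green walks of the two trees agree near $s$. This proves {\bf (1)}.

The function $w$ has only finitely many values, since it is defined on $H$. Let $W\ge0$ bound the finite ones. We take $T'$ so large that, within distance $2N$ of $s$, we have $w'=w$ where $w$ is finite and $w'>W+N$ elsewhere. This gives {\bf (3)}. If $T'$ has $\nu$ edges, then in this region
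\[
\begin{array}{ll}
w'(h)=w(h)\le W&\text{if }\lambda(h)>0,\\
W<w'(h)<\nu+1-W&\text{if }\lambda(h)=0,\\
w'(h)=\nu+1-w(\bar h)\ge\nu+1-W&\text{if }\lambda(h)<0.
\end{array}
\]
This proves {\bf (2)}, except when $n\ge1$ and $\lambda(h)=\lambda(\vp^nh)=0$. In that case the walk never leaves the branch of $h$, and it never returns from an infinite branch. So $\vp^nh$ lies in the branch of $h$ and points away from $h$, whence $w'(h)>w'(\vp^nh)$.
\end{proof}

\begin{thm}\label{thm:basis}
Let $A$ be a quantized Brauer graph algebra over any field.
\begin{enumerate}[\bf (1)]
\item The algebra $E(A)$ has a basis indexed by the $G$-orbits of admissible triples in $T$. The product of the elements indexed by $(s,M,t)$ and $(t,M',r)$ is a nonzero multiple of the element indexed by $(s,M+M',r)$ if this triple is admissible, and is zero otherwise.
\item This basis consists of elements
\[
b(h,n,k)\in\Ext_A^{n+2k}(S_{[h]},S_{[\vp^nh]}),
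\]
where $h\in H$, $n,k\ge0$, $\lambda(h)\le\lambda(\vp^nh)$ and $k<\min\{w(\bar h),w(\vp^nh)\}$. The only coincidences are $b(h,n,k)=b(\bar h,n,k)$ when $n=0$, or when $\lambda(h)=\lambda(\vp^nh)$ and $[h]$ has a finite side.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:approx}{\bf (1)}, Proposition~\ref{prop:finite} holds for $T$. The push-down functor of the covering $A_T\to A$ is exact and preserves projective modules. It therefore gives isomorphisms
\[
\Ext^N_A(S_{\pi s},S_{\pi r})\cong\bigoplus_{g\in G}\Ext^N_{A_T}(S_s,S_{gr})
\]
which are compatible with Yoneda products. This proves {\bf (1)}. Part {\bf (2)} follows from Proposition~\ref{prop:param}{\bf (1)} and Lemma~\ref{lem:approx}, because $G$ is simply transitive on the fibres of $\pi$.
\end{proof}

If the target of one basis element is the source of another, then they have representing triples of the form in {\bf (1)}. Otherwise their product is zero. So the theorem covers all products.

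\section{Generators of the Ext algebra}\label{sec:gens}

We now determine the generators. Write $x(h,n)=b(h,n,0)$, and write $y_s=b(h,0,1)$ for a nontruncated edge $s=[h]$. Let $E_+$ be the part of $E(A)$ of positive degree.

\begin{defn}
A pair $(h,n)$, with $h\in H$ and $n\ge1$, is a \emph{minimal step} if $\lambda(h)\le\lambda(\vp^nh)$ and there is no $0<l<n$ with $\lambda(h)\le\lambda(\vp^lh)\le\lambda(\vp^nh)$.
\end{defn}

\begin{thm}\label{thm:gens}
Let $A$ be a quantized Brauer graph algebra over any field. The following elements form a minimal generating set for $E(A)$ over its part of degree $0$.
\begin{enumerate}[\bf (1)]
\item The elements $x(h,n)\in\Ext^n_A(S_{[h]},S_{[\vp^nh]})$ for all minimal steps $(h,n)$. Here $x(h,n)=x(\bar h,n)$ if $\lambda(h)=\lambda(\vp^nh)$ and $[h]$ has a finite side, and there are no other repetitions.
\item The elements $y_s\in\Ext^2_A(S_s,S_s)$ for all edges $s=[h]$ with $d(h)\ge3$ and $d(\bar h)\ge3$.
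\end{enumerate}
More precisely, their classes form a basis of $E_+/E_+^2$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:basis}{\bf (1)}, the space $E_+^2$ is spanned by the basis elements of the decomposable triples. So the indecomposable triples give a basis of $E_+/E_+^2$. By Lemma~\ref{lem:approx}{\bf (1)}, decomposability can be tested in a large finite subtree. The result now follows from Proposition~\ref{prop:param}{\bf (2)} and Lemma~\ref{lem:approx}{\bf (2)}, since the valency of $v(h)$ in $T$ is $d(h)$.
\end{proof}

For $h\in H$, let $\rho(h)$ be the least $n\ge1$ with $\lambda(\vp^nh)=\lambda(h)$, and put $D=\max_{h\in H}\rho(h)$.

\begin{cor}\label{cor:degree}
\begin{enumerate}[\bf (1)]
\item The largest degree of a minimal generator of $E(A)$ is $D$, unless $D=1$ and some edge $[h]$ has $d(h),d(\bar h)\ge3$, in which case it is $2$.
\item The algebra $E(A)$ is generated in degrees at most $2|\Gamma_1|$. This bound is attained for every number of edges.
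\item The algebra $E(A)$ is generated in degrees $0$, $1$ and $2$ if and only if either all edges or no edges of $\Gamma$ are truncated.
\end{enumerate}
\end{cor}

\begin{proof}
The pair $(h,\rho(h))$ is a minimal step, and every minimal step $(h,n)$ has $n\le\rho(h)$. This gives {\bf (1)}.

The number $\rho(h)$ is at most the length of the Green walk through $h$, so $D\le2|\Gamma_1|$. Note that if $d(h)=1$, then $\lambda(h')=\lambda(h)$ exactly when $d(h')=1$. Let $\Gamma$ be a line whose multiplicities are all $1$, except at one end. It has one Green walk and exactly one $h$ with $d(h)=1$, so $\rho(h)=2|\Gamma_1|$. This proves {\bf (2)}.

If no edge is truncated, then $T$ has no leaves, so $\lambda=0$ and $D=1$. If all edges are truncated, then $\Gamma$ is a star and $D\le2$. Conversely, suppose that $D\le2$ and $d(h)=1$. If $\rho(h)=1$, then $\Gamma$ has only one edge. If $\rho(h)=2$, then $d(\overline{\sigma\bar h})=d(\vp^2h)=1$, so the successor of $[h]$ at $v(\bar h)$ is truncated. Repeating this shows that every edge at $v(\bar h)$ is truncated, and these are all the edges of $\Gamma$. This proves {\bf (3)}.
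\end{proof}

\begin{example}
Let $\Gamma$ be a line with $\nu\ge2$ edges and $\mm\equiv1$. Along the Green walk, $w$ takes the values $\nu,\nu-1,\dots,1$ twice over. So there are $2(\nu-1)$ generators of degree $1$, and $2\nu$ further minimal steps, which give $\nu$ generators of degree $\nu$. These are the generators found in \cite{Du}.
\end{example}

\begin{example}
Let $\Gamma$ be a loop $s$ with one truncated edge attached on each side, and with $\mm\equiv1$. Over an algebraically closed field of characteristic $2$, this gives the principal block of the alternating group of degree $5$. There are two Green walks, and along each of them $\lambda$ takes the values $0,1,-1$. We obtain four generators of degree $1$, the generator $y_s$, and four generators of degree $3$. Two of the latter belong to the truncated edges, and are of the kind found in \cite[Theorem 9.3]{GSST}. The other two lie in $\Ext^3_A(S_s,S_s)$, and their product is a nonzero multiple of $y_s^3$.
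\end{example}

The multiplication rule also gives the ascending chain condition.

\begin{thm}\label{thm:noeth}
The Ext algebra of every quantized Brauer graph algebra is left and right noetherian.
\end{thm}

\begin{proof}
Put $E=E(A)$ and $Y=\sum_sy_s$, summed over the nontruncated edges. We compute exponents in large finite subtrees. Since exponents add, both $Yb(h,n,k)$ and $b(h,n,k)Y$ are nonzero multiples of $b(h,n,k+1)$ if this element exists, and are zero otherwise. So $YE=EY$ is spanned by the basis elements with $k\ge1$, and $\bar E=E/YE$ has the $x(h,n)$, for $n\ge0$, as a basis.

Let $L$ be a common multiple of the lengths of the Green walks of $\Gamma$, and let $X_h$ be the image of $x(h,L)\in\Ext^L_A(S_{[h]},S_{[h]})$ in $\bar E$. If $[h]\ne[h']$, then $X_hX_{h'}=0$. If $[h]$ has a finite side, then $X_h=X_{\bar h}$. Otherwise, by Lemma~\ref{lem:approx}{\bf (2)}, the exponents of $x(h,L)$ and $x(\bar h,L)$ relative to $h$ are $(0,k')$ and $(k,0)$ with $k,k'>0$, so $X_hX_{\bar h}=0$. Hence the $X_h$ generate a commutative noetherian subalgebra.

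The element $x(h,n+L)$ exists exactly when $x(h,n)$ does. It is then a nonzero multiple both of $x(h,L)x(h,n)$ and of $x(h,n)x(\vp^nh,L)$. So $\bar E$ is finitely generated on each side over this subalgebra, and is noetherian.

We finish with the argument of \cite[Lemma 8.2]{ATV}. If $E$ is not right noetherian, there is a graded right ideal $I$ which is maximal among those that are not finitely generated. Put $J=\{u\in E\mid uY\in I\}$. This is a graded right ideal containing $I$, and $I/JY=I/(I\cap EY)$ is finitely generated. If $J\ne I$, then $J$ is finitely generated, hence so are $JY$ and $I$. If $J=I$, then $I$ is finitely generated by induction on degree. Both cases are contradictions. The left-hand case is symmetric.
\end{proof}

\section{Hochschild cohomology when the holonomy is trivial}\label{sec:HH}

In this section we assume that $T$ is infinite and that $\Theta=1$. Our aim is to construct two Hochschild classes over which $E(A)$ is finitely generated.

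Since $\Theta=1$, we can multiply the relation at each edge by a scalar so that $\eps_h$ depends only on $v(h)$. Put $z=\sum_{h\in H}\eps_hC_h\in\Lambda$. Then
\[
za_h=\eps_hC_ha_h=\eps_{\sigma h}a_hC_{\sigma h}=a_hz,
\]
so $z$ is central, and $A=\Lambda/z\Lambda$. The trivial paths and the paths $a_ha_{\sigma h}\cdots a_{\sigma^nh}$ form a basis of $\Lambda$. From this basis we see that $\Lambda$ is finitely generated and torsion-free, hence free, over $R=K[z]$.

Let $\Lambda^e=\Lambda^{\rm op}\otimes_K\Lambda$ and $\Lambda^e_R=\Lambda^{\rm op}\otimes_R\Lambda$. The second algebra is the quotient of the first by the central nonzerodivisor $\omega=z\otimes1-1\otimes z$. Put $\cH^n=\Ext^n_{\Lambda^e_R}(\Lambda,\Lambda)$.

For $n\ge1$, call $p(h,n)=a_ha_{\vp h}\cdots a_{\vp^{n-1}h}$ a \emph{Green path}; the trivial paths are the Green paths of length $0$. As $\Lambda$ is a quadratic monomial algebra, it has a bimodule resolution $\PP$ with one generator $[p]$ in degree $n$ for each Green path $p$ of length $n$; see \cite{Ba,Sk}. The differential is
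\[
[p]\longmapsto\alpha[p']+(-1)^n[p'']\beta,\qquad\text{where $p=\alpha p'=p''\beta$ for arrows $\alpha,\beta$.}
\]
Accordingly $E(\Lambda)=\Ext^*_\Lambda(A/\br,A/\br)$ has a basis $\{p^*\}$ dual to the Green paths, and the product is concatenation up to sign.

The $n$-cochains on $\PP$ with values in $\Lambda$ have a basis of pairs $(p,b)$. Here $p$ is a Green path of length $n$, and $b$ is a basis path of $\Lambda$ with the same source and target. For $n\ge1$ the differential is $\delta=\delta_1+(-1)^{n+1}\delta_2$, where
\[
\delta_1(p,b)=(\alpha p,\alpha b),\qquad\delta_2(p,b)=(p\beta,b\beta).
\]
In these formulas $\alpha$ and $\beta$ are the unique arrows for which $\alpha p$ and $p\beta$ are Green paths, and a pair with second entry $0$ is zero. This is the complex used to compute the Hochschild cohomology of gentle algebras; see \cite{Op}.

Let $L$ be a common multiple of the lengths of the Green walks of $\Gamma$, and put $N=2L$. For each Green walk $F$, the cochain
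\[
\chi_F=\sum_{h\in F}\bigl(p(h,N),e_{[h]}\bigr)
\]
is a cocycle, because $N$ is even. The class $\chi=\sum_F\chi_F$ acts on $E(\Lambda)$ as multiplication by $\sum_hp(h,N)^*$. Hence $E(\Lambda)$ is a finitely generated $K[\chi]$-module.

To lift $\chi$ to $\cH^N$ we use a grading by $G$. Choose a lift to $T$ of each edge of $\Gamma$. A path in $Q$ has a unique lift starting at the chosen lift of its source. If this ends at $g$ times the chosen lift of its target, we give the path degree $g$. This grades $\Lambda$, and $z$ has degree $1_G$.

A bimodule $U=\bigoplus U_g$ is \emph{graded} if $\Lambda_gU_{g'}\Lambda_{g''}\subseteq U_{gg'g''}$. If $U$ is finitely generated, the space of bimodule maps $U\to\Lambda$ is a direct sum indexed by the conjugacy classes $c$ of $G$. The summand for $c$ consists of the maps which send each $U_g$ into the sum of those $\Lambda_{g'}$ with $gg'^{-1}\in c$. Maps that preserve degrees respect this decomposition. Using graded resolutions, we obtain summands $\HH^n(\Lambda)_c$ and $\cH^n_c$. The pair $(p,b)$ belongs to the class of $\deg(p)\deg(b)^{-1}$, and all terms of $\chi_F$ belong to one class.

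\begin{lemma}\label{lem:vanish}
If $c$ is the class of $\chi_F$, then $\HH^n(\Lambda)_c=0$ for $n<N$.
\end{lemma}

\begin{proof}
Let $g\in c$. There is a Green walk $\tilde F$ in $T$ on which $g$ acts as $\vp^N$. This walk is infinite, so $g$ has infinite order. Vertex stabilizers are finite, so $g$ acts by translation along an axis in $T$. Since $N=2L$, the element $g$ is a square in $G$, and its translation length is at least $2$. We draw two conclusions.

(i) \emph{No pair $(p,b)$ of class $c$ has $p$ trivial.} Indeed, a lift of $b$ joins two edges with a common vertex, so $\deg(b)$ would have translation length at most $1$.

(ii) \emph{If $\vp^mh=h$ in $H$, with $m\ge1$, and $\deg p(h,m)\in c$, then $m=N$.} Indeed, $g$ then acts as $\vp^m$ on some Green walk $\tilde F'$ in $T$. Both $\tilde F$ and $\tilde F'$ cross every edge of the axis in the direction of translation. They therefore share a directed edge, so they coincide, and $m=N$.

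Define $\kappa(p,b)=(p',b')$ if $p=\alpha p'$ and $b=\alpha b'$ for an arrow $\alpha$, and $\kappa(p,b)=0$ otherwise. This preserves the class $c$, so $p'$ is nontrivial by (i). We have $\delta_1(p,b)=0$ exactly when $p$ and $b$ begin with the same arrow. Hence $\delta_1\kappa+\kappa\delta_1$ is the identity on cochains of class $c$, and in degree $n$
\[
\delta\kappa+\kappa\delta=\mathrm{id}+(-1)^n(\delta_2\kappa-\kappa\delta_2).
\]
We evaluate $\delta_2\kappa$ and $\kappa\delta_2$ on $(p,b)$, where $p\beta$ is a Green path.
\begin{itemize}
\item If $b$ is nontrivial and does not begin with the first arrow of $p$, both are zero.
\item If $p=\alpha p'$ and $b=\alpha b'$ with $b'$ nontrivial, both equal $(p'\beta,b'\beta)$.
\item If $p=\alpha p'$ and $b=\alpha$, both equal $(p'\beta,\beta)$ unless $\alpha\beta=0$, that is, unless $\beta$ is the first arrow of $p'$.
\item If $b$ is trivial, both are zero unless $\beta$ is the first arrow of $p$.
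\end{itemize}
In the two exceptional cases, (ii) applies to $p'$ or to $p$ and gives $n\ge N$. So $\delta\kappa+\kappa\delta$ is the identity in degrees $n<N$.
\end{proof}

\begin{prop}\label{prop:two}
There are classes $\eta\in\HH^2(A)$ and $\chi_A\in\HH^N(A)$ such that $E(A)$ is a finitely generated $K[\eta,\chi_A]$-module.
\end{prop}

\begin{proof}
The complex $\PP/\omega\PP$ consists of graded projective $\Lambda^e_R$-modules. Its homology is $\Lambda$ in degrees $0$ and $1$, and zero elsewhere. These identifications preserve the grading because $\deg z=1_G$. The truncation triangle $\Lambda[1]\to\PP/\omega\PP\to\Lambda\to\Lambda[2]$ therefore gives exact sequences
\[
\cH^{n-2}_c\longrightarrow\cH^n_c\longrightarrow\HH^n(\Lambda)_c\longrightarrow\cH^{n-1}_c .
\]
Let $c$ be the class of $\chi_F$. By Lemma~\ref{lem:vanish} and induction, $\cH^n_c=0$ for $n<N$. So $\chi_F$ lifts to $\cH^N$. Summing over $F$ gives a lift $\tilde\chi$ of $\chi$.

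Let $\PP'$ be a projective resolution of $\Lambda$ over $\Lambda^e_R$. Its terms and $\Lambda$ are free over $R$, so $\PP'/z\PP'$ is a projective bimodule resolution of $A$. Reducing a cocycle for $\tilde\chi$ modulo $z$ gives a class $\chi_A\in\HH^N(A)$.

Put $S=A/\br$. Then $S\otimes_\Lambda\PP$ and $S\otimes_\Lambda\PP'=S\otimes_A(\PP'/z\PP')$ are projective resolutions of $S$ over $\Lambda$ and over $A$ respectively. A comparison map $\PP\to\PP'$ induces the restriction homomorphism $E(A)\to E(\Lambda)$. Hence restriction takes the image of $\chi_A$ in $E(A)$ to the image of $\chi$ in $E(\Lambda)$.

Since $z$ is a central nonzerodivisor, the complex of $A$-bimodules $A\otimes_\Lambda\PP\otimes_\Lambda A$ has homology $A$ in degrees $0$ and $1$, and zero elsewhere. Its truncation triangle defines a morphism $\eta\colon A\to A[2]$. Tensoring this triangle with $S$ and mapping to $S$ gives exact sequences
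\[
\Ext^{n-2}_A(S,S)\stackrel{\eta}{\longrightarrow}\Ext^n_A(S,S)\longrightarrow\Ext^n_\Lambda(S,S),
\]
in which the second map is restriction. So $E(A)/\eta E(A)$ is isomorphic to a submodule of the finitely generated $K[\chi]$-module $E(\Lambda)$. It is therefore finitely generated over $K[\chi_A]$, and the result follows by induction on degree.
\end{proof}

\section{Brauer graph algebras satisfying (Fg)}\label{sec:Fg}

An algebra $A$ satisfies (Fg) if $E(A)$ is a finitely generated module over a finitely generated graded subalgebra $Z$ of the even part of $\HH^*(A)$. By induction on length, $\Ext^*_A(U,V)$ is then finitely generated over $Z$ for all finite dimensional modules $U$ and $V$. In the next theorem, the implication {\bf (1)} $\Rightarrow$ {\bf (2)} is due to \cite[Theorem 5.3]{EHSST}, and the band module computation for {\bf (2)} $\Rightarrow$ {\bf (3)} is that of \cite{E}. We include both so as to cover all fields.

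\begin{thm}\label{thm:Fg}
For a quantized Brauer graph algebra $A$ over any field, the following are equivalent:
\begin{enumerate}[\bf (1)]
\item $A$ satisfies {\rm(Fg)};
\item every indecomposable nonprojective finite dimensional module whose syzygies have bounded dimension is periodic;
\item the holonomy of every cycle of $\Gamma$ is a root of unity, that is, $\Theta$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf (3)} $\Rightarrow$ {\bf (1)}. Suppose first that $T$ is finite, so that $A$ is a Brauer tree algebra. Over an algebraically closed field, an indecomposable nonsemisimple selfinjective algebra of finite representation type has a periodic bimodule resolution \cite{Dg}. A periodicity class of even degree then gives (Fg). Both $\HH^*(A)$ and $E(A)$ commute with extension of scalars, so (Fg) descends to $K$.

Now let $T$ be infinite. Let $\Gamma'\to\Gamma$ be the covering of graphs with group $\Theta$ given by the kernel of the holonomy. Lift the cyclic orderings, $\mm$ and $\eps$ to $\Gamma'$, and let $A'$ be the resulting algebra. It has the same tree $T$ and trivial holonomy. The group $\Theta$ acts on $A'$, freely on the vertices of its quiver, and $A$ is Morita equivalent to the skew group algebra $B=A'\rtimes\Theta$. As $\Theta$ is a finite subgroup of $K^\times$, its order is invertible in $K$.

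Let $Z\subseteq\HH^*(A')$ be generated by the $\Theta$-translates of the two classes in Proposition~\ref{prop:two}. By Noether's theorem, $Z^\Theta$ is finitely generated and $Z$ is finite over it. A class in $Z^\Theta$ is represented by an invariant Hochschild cocycle $f$, which extends to $B$ by
\[
f(u_1g_1,\dots,u_ng_n)=f\bigl(u_1,g_1(u_2),\dots,(g_1\cdots g_{n-1})(u_n)\bigr)\,g_1\cdots g_n .
\]
For a finite dimensional $B$-module $U$, restriction identifies $\Ext^*_B(U,U)$ with $\Ext^*_{A'}(U,U)^\Theta$, compatibly with the action of these classes. The latter is a submodule of a finitely generated $Z^\Theta$-module. Hence $B$ satisfies (Fg), and so does $A$.

{\bf (1)} $\Rightarrow$ {\bf (2)}. Let $U$ be as in {\bf (2)}, and let $Z$ be as in the definition of (Fg). The $Z$-module $\Ext^*_A(U,A/\br)$ is finitely generated and infinite dimensional. So some homogeneous element of $Z$, of degree $n>0$, has nonnilpotent image in $\Ext^*_A(U,U)$. Represent this image by $f\colon\Omega^nU\to U$. Then all composites $f\circ\Omega^nf\circ\dots\circ\Omega^{jn}f$ are nonzero, and the modules involved are indecomposable of bounded length. By the Harada--Sai lemma, one of the maps is an isomorphism. Hence $\Omega^nU\cong U$.

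{\bf (2)} $\Rightarrow$ {\bf (3)}. Take a cycle of $\Gamma$ with no repeated vertex or edge. Run along it once if its length is even and twice if it is odd. This gives a closed walk $h_1,\dots,h_{2n}$, with indices modulo $2n$; let $\theta$ be its holonomy. It suffices to show that $\theta$ is a root of unity.

Write $C_{h_i}=u_iu_i'$, where $u_i$ is the shortest initial subpath followed by $a_{\bar h_{i+1}}$. Both factors are nontrivial, and
\[
u_i'u_i=C_{\bar h_{i+1}},\qquad u_{i-1}u_i=0,\qquad u_i'u_{i-1}'=0 .
\]
Let $\gamma_i$ generate a copy of $P_{[h_i]}$, and let $P^0$ and $P^1$ be the direct sums of these copies over even and odd $i$. For nonzero scalars $\mu_i$, the formula
\[
\gamma_i\longmapsto\gamma_{i-1}u_{i-1}+\mu_i\gamma_{i+1}u_i'
\]
defines maps $P^1\to P^0$ and $P^0\to P^1$.

Fix a parity for $i$. The image of the corresponding map has dimension $\sum_i(|u'_{i-1}|+|u_i|)$, where $|u|$ is the length of $u$. It is a band module for the cyclic word $\prod_iu_i(u'_{i+1})^{-1}$, which is primitive because the edges $[h_i]$ of this parity are distinct. Its parameter is a fixed nonzero multiple of $\prod_i\mu_i$. Band modules for the same word with different parameters are indecomposable and pairwise nonisomorphic \cite{BR}.

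The composite of two consecutive maps sends $\gamma_j$ to $\gamma_j(\mu_{j-1}C_{\bar h_j}+\mu_jC_{h_j})$. It vanishes exactly when $\mu_j=\mu_{j-1}\eps_{h_j}/\eps_{\bar h_j}$ for all $j$ of the relevant parity. The sequence is then exact, since the dimensions of the two images add up to $\sum_{i=1}^{2n}d(h_i)=\dim P^0=\dim P^1$. Applying this twice shows that $\Omega^2$ multiplies the parameter of the band module by $\theta$. These modules have bounded syzygies, so they are periodic by {\bf (2)}. Thus $\theta$ is a root of unity.
\end{proof}

\begin{cor}\label{cor:Fg}
A Brauer graph algebra satisfies {\rm(Fg)} if $\mq\equiv1$, or if $\Gamma$ is a tree, or if $K$ is algebraic over a finite field. In particular, every symmetric special biserial algebra over an algebraically closed field satisfies {\rm(Fg)}.
\end{cor}

\begin{proof}
In each of the three cases $\Theta$ is finite. Over an algebraically closed field, the indecomposable nonsimple symmetric special biserial algebras are the Brauer graph algebras with $\mq\equiv1$ \cite{Ro,Sc}.
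\end{proof}

The weakly symmetric special biserial algebras studied in \cite{E} are algebras of the form $A$ in Section~\ref{sec:not}. So Corollary~\ref{cor:Fg} answers the first question at the end of the introduction of \cite{E}. Theorem~\ref{thm:Fg} answers the second, which concerns selfinjective algebras in general, for this class of algebras.

\begin{thebibliography}{99}

\bibitem{AG} M.~A. Antipov and A.~I. Generalov, \emph{Finite generability of Yoneda algebras of symmetric special biserial algebras}, St. Petersburg Math. J. 17 (2006), 377--392.

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem{Ba} M.~J. Bardzell, \emph{The alternating syzygy behavior of monomial algebras}, J. Algebra 188 (1997), 69--89.

\bibitem{Br} P. Brown, \emph{The Ext-algebra of a representation-finite biserial algebra}, J. Algebra 221 (1999), 611--629.

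\bibitem{BR} M.~C.~R. Butler and C.~M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem{Du} O. Dudas, \emph{The Ext-algebra of the Brauer tree algebra associated to a line}, Rev. Un. Mat. Argentina 65 (2023), 155--164.

\bibitem{Dg} A. Dugas, \emph{Periodic resolutions and self-injective algebras of finite type}, J. Pure Appl. Algebra 214 (2010), 990--1000.

\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{E} K. Erdmann, \emph{Algebras with non-periodic bounded modules}, arXiv:1601.07480.

\bibitem{E2} K. Erdmann, \emph{On Hochschild cohomology for tame symmetric algebras}, lecture abstract, International Centre for Mathematical Sciences, Edinburgh.

\bibitem{EHSST} K. Erdmann, M. Holloway, N. Snashall, \O. Solberg and R. Taillefer, \emph{Support varieties for selfinjective algebras}, K-Theory 33 (2004), 67--87.

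\bibitem{ES} K. Erdmann and \O. Solberg, \emph{Radical cube zero weakly symmetric algebras and support varieties}, J. Pure Appl. Algebra 215 (2011), 185--200.

\bibitem{Gn} W. Gnedin, \emph{Calabi--Yau properties of ribbon graph orders}, arXiv:1908.08895.

\bibitem{GSS} E.~L. Green, S. Schroll and N. Snashall, \emph{Group actions and coverings of Brauer graph algebras}, Glasg. Math. J. 56 (2014), 439--464.

\bibitem{GSST} E.~L. Green, S. Schroll, N. Snashall and R. Taillefer, \emph{The Ext algebra of a Brauer graph algebra}, J. Noncommut. Geom. 11 (2017), 537--579. Theorem numbers refer to arXiv:1302.6413.

\bibitem{Gr} J.~A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974), 197--213.

\bibitem{Op} S. Opper, \emph{Hochschild cohomology of graded gentle algebras and intrinsic formality}, arXiv:2601.06018.

\bibitem{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.

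\bibitem{Rd} C. Riedtmann, \emph{Representation-finite selfinjective algebras of class $A_n$}, Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 449--520.

\bibitem{Ro} K.~W. Roggenkamp, \emph{Biserial algebras and graphs}, Algebras and Modules II, CMS Conf. Proc. 24, Amer. Math. Soc., 1998, 481--496.

\bibitem{Sc} S. Schroll, \emph{Trivial extensions of gentle algebras and Brauer graph algebras}, J. Algebra 444 (2015), 183--200.

\bibitem{Sk} E. Sk\"oldberg, \emph{The Hochschild homology of truncated and quadratic monomial algebras}, J. London Math. Soc. (2) 59 (1999), 76--86.

\bibitem{ST} N. Snashall and R. Taillefer, \emph{The Hochschild cohomology ring of a class of special biserial algebras}, J. Algebra Appl. 9 (2010), 73--122.

\end{thebibliography}

\end{document}
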